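\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Weighted inequalities for star-shaped $k$-convex hypersurfaces]{Weighted Alexandrov-Fenchel type inequalities for star-shaped $k$-convex hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp lower bounds for the weighted curvature integral $\int_\Sigma f(\Phi)H_k\,d\mu$, where $\Phi=\cosh r-1$, in terms of each quermassintegral $W_l$ with $0\le l\le k$. They hold for all star-shaped and $k$-convex hypersurfaces in $\HH^n$; static convexity and h-convexity are not needed. Every positive convex weight for which $f(\Phi)/\cosh r$ is non-decreasing is allowed, and this growth condition is necessary when $k=l=n-1$. The proof uses a new, anisotropic, locally constrained inverse curvature flow.
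\end{abstract}

\maketitle

\section{Introduction}

For a closed convex hypersurface $\Sigma\subset\R^n$, the Alexandrov-Fenchel inequalities compare the integrals of the normalized mean curvatures:
\begin{equation}\label{AF}
\frac1{\omega_{n-1}}\int_\Sigma H_k\,d\mu\ge\Big(\frac1{\omega_{n-1}}\int_\Sigma H_l\,d\mu\Big)^{\frac{n-1-k}{n-1-l}},\qquad 0\le l<k\le n-1,
\end{equation}
where $\omega_{n-1}=|\mathbb S^{n-1}|$. Using the flow of Gerhardt \cite{Ger} and Urbas \cite{Urb}, Guan and Li \cite{GL} showed that it is enough for $\Sigma$ to be star-shaped and \emph{$k$-convex}, that is, $H_1,\dots,H_k>0$. In the same class, inequalities with radial weights were obtained by Wei and Zhou \cite{WZ}, Wu \cite{Wu1}, and Kwong and Wei \cite{KW}.

We work in hyperbolic space $\HH^n$, $n\ge3$, with the metric $\bar g=dr^2+\sinh^2r\,g_{\mathbb S^{n-1}}$. Let $\Omega$ be a bounded domain with smooth boundary $\Sigma$, outward unit normal $\nu$ and second fundamental form $h$. Put
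\[
V=\cosh r,\qquad \Phi=\cosh r-1,\qquad u=\langle\sinh r\,\partial_r,\nu\rangle .
\]
We call $\Sigma$ \emph{star-shaped} if $u>0$, \emph{h-convex} if $h\ge g$, and \emph{static convex} if $h\ge(u/V)g>0$. A static convex hypersurface is star-shaped and $k$-convex for every $k$. The quermassintegrals are determined by $W_0=|\Omega|$, $W_1=|\Sigma|/(n-1)$ and
\begin{equation}\label{rec}
\int_\Sigma H_j\,d\mu=(n-1-j)W_{j+1}+jW_{j-1},\qquad 1\le j\le n-2 .
\end{equation}
We write $f_l(r)=W_l(B_r)$, where $B_r$ is the geodesic ball centered at the origin.

The hyperbolic counterpart of \eqref{AF} is
\begin{equation}\label{HAF}
W_j(\Omega)\ge f_j\circ f_l^{-1}(W_l(\Omega)),\qquad 0\le l<j\le n-1 .
\end{equation}
It is due to Wang and Xia \cite{WX} for h-convex domains, and Wei and Zhang \cite{WeiZhang} have just proved it for convex bodies. For star-shaped $(j-1)$-convex domains it is known only for special indices, see \cite{BGL,LWX}.

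The weight $\cosh r$ arises from Penrose type inequalities. For star-shaped mean convex hypersurfaces, sharp bounds for $\int_\Sigma VH_1\,d\mu$ were found by Brendle, Hung and Wang \cite{BHW}, de Lima and Gir\~ao \cite{dLG}, and Scheuer and Xia \cite{SX}. For general $k$, the results known to us assume much more. Ge, Wang and Wu \cite{GWW} and Hu, Li and Wei \cite{HLW} treat the weight $V$ under h-convexity, and Hu and Li \cite{HL} under static convexity. Wei and Zhou \cite{WZ} treat the weight $\Phi$ under h-convexity, and Sheng and Wang \cite{SW} consider nearly spherical sets. The recent comparisons among the integrals $\int_\Sigma VH_j\,d\mu$ by Xu \cite{Xu} and by Bi and Hu \cite{BH} again assume static convexity.

The work closest to ours is that of Wu \cite[Theorem 1.1]{Wu2}. It shows that
\begin{equation}\label{main}
\int_\Sigma f(\Phi)H_k\,d\mu\ge\chi_k\circ f_l^{-1}(W_l(\Omega)),\qquad 0\le l\le k,
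\end{equation}
where $\chi_k(r)=\int_{\partial B_r}f(\Phi)H_k\,d\mu$. There $\Sigma$ is static convex, $k\ge2$, and $f$ is positive and convex with
\begin{equation}\label{old}
\Phi f'(\Phi)\ge\tfrac k{k-1}f(\Phi).
\end{equation}
Our main result gives \eqref{main} in the same class of hypersurfaces as in the Euclidean theory, and for more weights.

\begin{theo}\label{thm1}
Let $1\le k\le n-1$, and let $\Sigma=\partial\Omega$ be a smooth closed star-shaped and $k$-convex hypersurface in $\HH^n$. Let $f\in C^2(0,\infty)$ be positive, and assume that
\begin{equation}\label{cond}
f(\Phi)/\cosh r\ \text{ is a non-decreasing convex function of }\tanh^2r .
\end{equation}
Then \eqref{main} holds for all $0\le l\le k$. Equality holds if and only if $\Omega$ is a geodesic ball centered at the origin.
\end{theo}

For convex $f$, condition \eqref{cond} reduces to
\begin{equation}\label{cond2}
(1+\Phi)f'(\Phi)\ge f(\Phi),
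\end{equation}
see \eqref{gd} below. This is weaker than \eqref{old}. It admits $f=\cosh r$ and $f=\Phi^\alpha$ for every $\alpha\ge1$. In particular, the inequality behind the Penrose inequality for the Gauss-Bonnet-Chern mass in \cite{GWW} needs no h-convexity.

\begin{coro}\label{cor1}
Let $1\le k\le n-1$ and let $\Sigma\subset\HH^n$ be star-shaped and $k$-convex. Then
\[
\int_\Sigma\cosh r\,H_k\,d\mu\ge\omega_{n-1}\left(\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{2n}{(k+1)(n-1)}}+\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{2(n-1-k)}{(k+1)(n-1)}}\right)^{\frac{k+1}2},
\]
with equality exactly for geodesic spheres centered at the origin.
\end{coro}

Combined with \cite{WeiZhang}, which is used nowhere else in this paper, Theorem \ref{thm1} removes the growth condition for convex domains when $l<k$.

\begin{coro}\label{cor2}
Let $\Sigma$ be strictly convex and enclose the origin, and let $0\le l<k\le n-1$. Then \eqref{main} holds for every non-negative, non-decreasing, convex $f\in C^2[0,\infty)$.
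\end{coro}

The proof in \cite{Wu2} uses the flow of Scheuer and Xia \cite{SX}, whose speed is $H_{k-1}/H_k-u/V$. Static convexity is needed there to give a sign to a term containing $h-(u/V)g$. We use instead the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\left(\frac{\Div\big(T_{k-1}\nabla\log V\big)}{k\sigma_k}+\frac k{(n-1)^2}\Big(\tanh r-\frac uV\Big)^2\frac{H_{k-1}}{H_k}\right)\nu ,
\end{equation}
where $\sigma_k=\binom{n-1}kH_k$ and $T_{k-1}$ is the Newton tensor. With $V$ in place of $\log V$, the first term would be the speed of Brendle, Guan and Li \cite{BGL}, which is not known to preserve star-shapedness. With $\log V$ the speed becomes anisotropic. It still preserves $W_k$, it admits a gradient estimate, and the term that required static convexity cancels. The second term in \eqref{flow} is large enough to make $W_1,\dots,W_k$ non-decreasing, and small enough to keep the weighted integral non-increasing.

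Wu's theorem also contains a comparison with the weighted volume. For that inequality we keep static convexity, but we weaken \eqref{old} to \eqref{cond2} and include $k=1$.

\begin{theo}\label{thm2}
Let $1\le k\le n-1$, let $\Sigma=\partial\Omega$ be static convex, and let $f\in C^2(0,\infty)$ be positive, convex and satisfy \eqref{cond2}. If $\int_\Omega V\,dv=\int_{B_R}V\,dv$, then $\int_\Sigma f(\Phi)H_k\,d\mu\ge\chi_k(R)$. Equality holds if and only if $\Omega=B_R$.
\end{theo}

The growth condition in Theorem \ref{thm1} cannot be relaxed for all indices at once.

\begin{prop}\label{sharp}
Suppose that $f\in C^2(0,\infty)$ violates \eqref{cond2} at some point. Then \eqref{main} with $k=l=n-1$ fails for some hypersurface which is both h-convex and static convex.
\end{prop}

Two questions are not settled here. One is the unweighted inequality \eqref{HAF} for star-shaped $(j-1)$-convex domains. The other is whether Theorem \ref{thm2} extends to star-shaped $k$-convex hypersurfaces.

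Section 2 contains the algebraic inequalities and integral formulas that we need. Section 3 establishes the long time existence of \eqref{flow}. The monotonicity formulas, Theorem \ref{thm1} and its corollaries are proved in Section 4. Section 5 treats Theorem \ref{thm2} and Proposition \ref{sharp}.

\section{Preliminaries}

Throughout, $m=n-1\ge2$, $1\le k\le m$ and $p=m-k$. Terms with the factor $p$ are omitted when $p=0$, and terms with the factor $k-1$ are omitted when $k=1$. We often omit $d\mu$.

For a symmetric $m\times m$ matrix $h$ and $1\le j\le m$, let
\[
P_j=\frac1j\frac{\partial H_j}{\partial h}=\frac{T_{j-1}}{j\binom mj}.
\]
Then
\begin{equation}\label{P}
\tr P_j=H_{j-1},\qquad \tr(P_jh)=H_j,\qquad (m-j)P_{j+1}+jP_jh=H_jI .
\end{equation}
The last identity is the recursion for Newton tensors. Its use in monotonicity formulas goes back to \cite{Wu1,KW}.

We use the following standard facts about the cone $\Gamma_k=\{h:H_1,\dots,H_k>0\}$, see \cite{CNS} and \cite[Section 2]{HS}. It is convex, it is a connected component of $\{H_k>0\}$, and it is stable under adding positive semidefinite matrices. On $\Gamma_k$ we have $P_j>0$ for $j\le k$, the functions $H_k^{1/k}$ and $H_{k+1}/H_k$ are concave, and $H_k/H_{k-1}$ has positive definite derivative. Newton's inequalities $H_j^2\ge H_{j-1}H_{j+1}$ hold for all symmetric matrices.

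For $h\in\Gamma_k$ and $\xi\in\R^m$, set
\[
z=\frac{H_{k-1}}{H_k},\qquad q(h,\xi)=\frac{P_k(\xi,\xi)}{H_k}.
\]

\begin{lemm}\label{lemq}
The function $q$ is convex on $\Gamma_k\times\R^m$ and non-increasing in $h$.
\end{lemm}

\begin{proof}
Since $H_k$ is affine in rank one directions, $H_k(h-\tau\,\xi\otimes\xi)=H_k(h)(1-\tau kq)$. Hence, for $\mu>0$,
\[
kq(h,\xi)<\mu\iff h-\mu^{-1}\xi\otimes\xi\in\Gamma_k .
\]
The map $(\xi,\mu)\mapsto\mu^{-1}\xi\otimes\xi$ is convex for the order of symmetric matrices. So the condition on the right defines a convex set of triples $(h,\xi,\mu)$. This set is stable under increasing $h$.
\end{proof}

For $h\in\Gamma_k$ and $s:=|\xi|^2<1$, define
\[
a_j=P_j(\xi,\xi),\qquad b_j=P_j(h\xi,\xi),\qquad G_j=\frac{H_{j-1}-a_j}{H_j}\quad(j\le k),
\]
and
\[
\PP=p\,(H_k-G_kH_{k+1})+(k+1)b_k .
\]
By \eqref{P}, for $1\le j\le k$,
\begin{equation}\label{ab}
0\le a_j\le sH_{j-1},\qquad (m-j)a_{j+1}+jb_j=sH_j,\qquad (1-s)z\le G_k\le z .
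\end{equation}

\begin{lemm}\label{lemalg}
Let $h\in\Gamma_k$ and $s=|\xi|^2<1$.
\begin{enumerate}
\item[(a)] $H_jG_j^2\ge H_{j-2}-2a_{j-1}$ for $2\le j\le k$, and $ka_kG_k\ge(k-1)a_{k-1}$.
\item[(b)] $\PP\ge sH_k$ and $\PP\ge(k+1)b_k$.
\item[(c)] $G_l\le G_k+\frac k{m^2}\big(1-\sqrt{1-s}\big)^2z$ for $1\le l\le k$.
\item[(d)] If $e$ is a unit eigenvector of $h$ with eigenvalue $\kappa>0$, then $z\le m\,q(h,e)$ or $\kappa z\ge1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $D_B$ be the derivative with respect to $h$ in the direction $B=I-\xi\otimes\xi>0$. We have
\[
D_BH_j=j(H_{j-1}-a_j),\qquad D_Ba_j=(j-1)a_{j-1},\qquad D_B^2H_j=j(j-1)(H_{j-2}-2a_{j-1}).
\]

(a) The first inequality is $D_B^2(H_j^{1/j})\le0$. The second is $D_Bq\le0$, which follows from Lemma \ref{lemq}.

(b) We have $G_kH_{k+1}\le H_k$. This is clear if $H_{k+1}\le0$, and otherwise it follows from $G_k\le z$ and Newton's inequality. Thus $\PP\ge(k+1)b_k$.

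If $p=0$, then $\PP=\frac{k+1}ksH_k$ by \eqref{ab}. If $p\ge1$, put $Q=H_{k+1}/H_k$. Then
\[
H_kD_BQ=(k+1)(H_k-a_{k+1})-kG_kH_{k+1},
\]
and \eqref{ab} gives
\[
k\PP=H_k\big(p(D_BQ-1)+(k+1)s\big).
\]
Since $Q$ is concave and homogeneous of degree one,
\[
D_BQ(h)\ge Q(B)=1-\frac s{m-ks}\ge1-\frac sp .
\]
Hence $\PP\ge sH_k$.

(c) We may assume $l<k$. In an eigenbasis of $h$, each $G_j$ is an affine function of $(\xi_1^2,\dots,\xi_m^2)$. For fixed $s$ it therefore suffices to treat the case where $\xi$ is an eigenvector, with eigenvalue $\kappa$.

Let $E_j$ be the normalized elementary symmetric functions of the other $m-1$ eigenvalues, and put $\rho_j=E_j/E_{j-1}$. Then
\[
mH_j=(m-j)E_j+j\kappa E_{j-1},\qquad ma_j=sE_{j-1},\qquad E_1,\dots,E_{k-1}>0 .
\]
Newton's inequalities give $\rho_1\ge\dots\ge\rho_{k-1}>0$, and also $\rho_{k-1}\ge\rho_k$ if $k<m$. Moreover
\begin{equation}\label{Gj}
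G_j=\frac{m-j+1-s+(j-1)\kappa/\rho_{j-1}}{(m-j)\rho_j+j\kappa},
\end{equation}
with positive numerator and denominator. For $2\le j\le k$ it follows that
\begin{equation}\label{Glow}
G_j\ge\frac1{\rho_{j-1}}\Big(1+\frac{1-s-y_j}{m-j+jy_j}\Big),\qquad y_j=\frac\kappa{\rho_{j-1}},\quad m-j+jy_j>0 .
\end{equation}

Suppose that $\kappa<0$. Then $G_j\ge1/\rho_{j-1}$, so $a_jG_j\ge a_{j-1}$. By (a),
\[
H_{j-1}G_j=H_jG_j^2+a_jG_j\ge H_{j-2}-a_{j-1}=H_{j-1}G_{j-1}.
\]
Hence $G_l\le G_k$.

Suppose that $\kappa\ge0$, and write $\rho=\rho_{k-1}$, $y=y_k$. By \eqref{Gj}, $\rho G_l\le1+\frac{1-s-y}{m-l+ly}$. Together with \eqref{Glow} this yields
\[
\rho\,(G_l-G_k)\le\frac{(k-l)(y-1+s)(1-y)}{(m-l+ly)(m-k+ky)} .
\]
The right side is positive only if $1-s<y<1$. In that range
\[
\frac{k-l}{m-l+ly}\le\frac km,\qquad m-k+ky\ge my,\qquad \frac{(y-1+s)(1-y)}y\le\big(1-\sqrt{1-s}\big)^2 .
\]
Also $1/\rho\le z$ there, by \eqref{Glow} with $s=0$. This proves (c).

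(d) If $k=1$, then $z=m\,q(h,e)$. If $k\ge2$, then $z/q(h,e)=p+1+(k-1)y$ with $y=y_k$, which is at most $m$ when $y\le1$. When $y>1$, \eqref{Glow} with $s=0$ gives
\[
\kappa z-1\ge(y-1)\Big(1-\frac y{p+ky}\Big)\ge0 .\qedhere
\]
\end{proof}

Now let $\Sigma\subset\HH^n$ be closed, star-shaped and $k$-convex. We apply the above with the Weingarten map $h$ and
\[
\xi=\frac{\nabla V}V,\qquad x=\frac uV,\qquad \vartheta=\tanh r,\qquad \zeta=\vartheta-x .
\]
Then $0<x\le\vartheta<1$ and $s=\vartheta^2-x^2=1-x^2-V^{-2}$. It follows that
\begin{equation}\label{zeta}
\zeta^2\le s,\qquad x\zeta^2\le\frac s4,\qquad 1-\sqrt{1-s}=\frac s{1+\sqrt{1-s}}\le\frac s{\vartheta+x}=\zeta .
\end{equation}
The formulas $\nabla^2V=Vg-uh$, $\nabla u=h\nabla V$ and $\Div P_j=0$ give
\begin{equation}\label{div}
\Div(P_j\xi)=H_{j-1}-a_j-xH_j,\qquad \nabla x=h\xi-x\xi,\qquad \nabla s=2(1-s)\xi-2xh\xi .
\end{equation}
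For a function $\phi$ of $V$ we write $\dot\phi=V\phi'(V)$, so that $\nabla\phi=\dot\phi\,\xi$.

\begin{lemm}\label{lemint}
For $\phi=\phi(V)$ of class $C^1$ and $1\le j\le m$,
\begin{align}
\int_\Sigma\phi\,(H_{j-1}-a_j-xH_j)&=-\int_\Sigma\dot\phi\,a_j,\label{N1}\\
\int_\Sigma\phi x\,(H_{j-1}-a_j-xH_j)&=-\int_\Sigma\big((\dot\phi-\phi)xa_j+\phi b_j\big).\label{N2}
\end{align}
If $j\le k$ and $\dot\phi\ge\phi\ge0$, then
\begin{equation}\label{N3}
\int_\Sigma\phi sH_{j-1}\le\int_\Sigma\phi x\,(sH_j+2b_j).
\end{equation}
\end{lemm}

\begin{proof}
Multiply the first identity in \eqref{div} by $\phi$, $\phi x$ and $\phi s$, and integrate by parts. In the third case, the left side of \eqref{N3} minus the right side equals $-\int_\Sigma\big((\dot\phi-\phi)s+2\phi(1-s)\big)a_j\le0$.
\end{proof}

\section{Evolution equations and long time existence of the flow}

Put $\beta=k/m^2$. By \eqref{div}, the flow \eqref{flow} reads
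\begin{equation}\label{flow2}
\partial_tX=F\nu,\qquad F=G-x,\qquad G=G_k+\beta\zeta^2z .
\end{equation}

\begin{theo}\label{thmflow}
For every smooth closed star-shaped and $k$-convex $\Sigma_0$, the flow \eqref{flow2} has a smooth solution for all $t\ge0$. Each $\Sigma_t$ is star-shaped and $k$-convex, and lies in the annulus $\{\min_{\Sigma_0}r\le r\le\max_{\Sigma_0}r\}$.
\end{theo}

\begin{proof}
We have $G=\tr(P_kA)/H_k$ with $A=(1+\beta\zeta^2)I-\xi\otimes\xi$, and $V^{-2}I\le A\le2I$. For any constant $A'\ge0$, the function $\tr(P_kA')/H_k$ is a sum of terms $q(h,\cdot)$. By Lemma \ref{lemq} it is convex and non-increasing in $h$. Hence $G$ is convex in $h$, and $L=-\partial G/\partial h$ lies between $V^{-2}L_0$ and $2L_0$, where $L_0=-\partial z/\partial h>0$. Since $\tr L_0=kz^2-(k-1)H_{k-2}/H_k$, we obtain
\begin{equation}\label{L}
L>0,\qquad V^{-2}z^2\le\tr L\le2kz^2,\qquad L^{ij}h_{ij}=G .
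\end{equation}

Write $\Sigma_t$ as a radial graph over $(\mathbb S^m,\sigma)$. Put $\lambda=\sinh r$, define $\varphi$ by $d\varphi=dr/\lambda$, and let $v=\sqrt{1+|D\varphi|^2}$ and $\hat g=\sigma+D\varphi\otimes D\varphi$. In a suitable orthonormal frame,
\[
h=\frac M{\lambda v},\qquad M=VI-\hat g^{-1/2}D^2\varphi\,\hat g^{-1/2},\qquad \xi=\vartheta\hat\xi,\qquad \hat\xi=\frac{D\varphi}v,\qquad x=\frac\vartheta v .
\]
The flow is equivalent to $\partial_t\varphi=\G(\varphi,D\varphi,D^2\varphi)$, where
\[
\G=v^2\Big(z(M)+\vartheta^2\big(\beta(1-v^{-1})^2z(M)-q(M,\hat\xi)\big)\Big)-\frac1V .
\]
This equation is parabolic, and it is convex in $D^2\varphi$. So a star-shaped $k$-convex solution exists on a maximal interval $[0,t^*)$. Suppose that $t^*<\infty$. The constants $C$ below may depend on $t^*$.

\smallskip\noindent\emph{Step 1: the radius.}
At a spatial maximum of $\varphi$ we have $M\ge VI$, so $\G=z(M)-1/V\le0$. At a minimum the inequalities are reversed. Thus $\Sigma_t$ stays in the stated annulus.

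\smallskip\noindent\emph{Step 2: the gradient.}
We have $\partial_\varphi=\lambda\partial_r$, $\partial_\varphi M=\lambda^2I$, $\partial_\varphi\vartheta^2=2\lambda^2/V^3$ and $(1-v^{-1})^2\le|\hat\xi|^2$. By \eqref{L},
\begin{equation}\label{Gphi}
\G_\varphi\le\frac{\lambda^2v^2}{V^3}\Big(-Vz(M)^2+2\beta|\hat\xi|^2z(M)-2q(M,\hat\xi)\Big)+1 .
\end{equation}
At a positive spatial maximum of $|D\varphi|^2$ we have $D^2\varphi\,D\varphi=0$. So $\hat\xi$ is an eigenvector of $M$ with eigenvalue $V$. By Lemma \ref{lemalg}(d), either $q(M,\hat\xi)\ge|\hat\xi|^2z(M)/m$ or $Vz(M)\ge1$. Since $\beta\le1/m\le1/2$, in both cases $\G_\varphi\le1$ at this point.

On the unit sphere,
\[
\varphi_{ijl}\varphi_l=\tfrac12(|D\varphi|^2)_{ij}-\varphi_{il}\varphi_{jl}-\big(|D\varphi|^2\sigma_{ij}-\varphi_i\varphi_j\big).
\]
Differentiating the equation therefore gives $\partial_t|D\varphi|^2\le2|D\varphi|^2$ at the maximum. Hence $v\le C$ and $u\ge1/C$.

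\smallskip\noindent\emph{Step 3: the speed.}
By \eqref{Gphi} and Step 2, $\G_\varphi\le C$ everywhere. The function $\partial_t\varphi$ solves the linearized equation, whose zeroth order coefficient is $\G_\varphi$. Therefore $\partial_t\varphi\le C$. It follows that $G\le C$ and $z\le V^2G\le C$. In particular, $L$ and $P_k/H_k$ are bounded.

\smallskip\noindent\emph{Step 4: the curvature.}
Let $\kappa_1$ be the largest principal curvature. Since $H_1>0$, we have $|h|\le C\kappa_1$. Consider a spatial maximum of $\kappa_1/u$ with $\kappa_1\ge1$. Choose an orthonormal frame $e_i$ diagonalizing $h$ there. As usual, we may compute with $h_{11}$ in place of $\kappa_1$.

Let $Y$ be a fixed smooth ambient vector field, with tangential part $Y^\top$ and normal component $Y^\nu$. The Gauss, Weingarten and Codazzi equations give
\begin{equation}\label{Y}
\begin{aligned}
\nabla_iY^\top&=-Y^\nu he_i+O(1),&\nabla_1\nabla_1Y^\top&=-Y^\nu\nabla h_{11}-\kappa_1^2\langle Y,e_1\rangle e_1+O(\kappa_1),\\
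\nabla Y^\nu&=hY^\top+O(1),&\nabla_1\nabla_1Y^\nu&=\langle Y^\top,\nabla h_{11}\rangle-\kappa_1^2Y^\nu+O(\kappa_1).
\end{aligned}
\end{equation}
For $Y=\bar\nabla\log V$ we have $Y^\top=\xi$ and $Y^\nu=x$. Also $\nabla\vartheta=O(1)$ and $\nabla_1\nabla_1\vartheta=O(\kappa_1)$.

The ambient tensor $\bar g-d\log V\otimes d\log V$ is positive definite. We can therefore write it as $\sum_\alpha Y_\alpha\otimes Y_\alpha$ with smooth ambient fields $Y_\alpha$. Then
\[
G=\sum_\alpha q(h,Y_\alpha^\top)+\beta\sum_iq(h,\zeta e_i),
\]
which is a convex function of $(h,Y_\alpha^\top,\zeta)$ by Lemma \ref{lemq}. Hence
\[
\nabla_1\nabla_1G\ge-L^{ij}\nabla_1\nabla_1h_{ij}+\frac2{H_k}\sum_\alpha P_k\big(Y_\alpha^\top,\nabla_1\nabla_1Y_\alpha^\top\big)+2\beta\zeta z\,\nabla_1\nabla_1\zeta .
\]
Put
\[
Z=\frac2{H_k}\sum_\alpha Y_\alpha^\nu P_kY_\alpha^\top+(1+2\beta\zeta z)\,\xi .
\]
Observe that $\zeta zx\ge0$ and
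\[
\frac1{H_k}\sum_\alpha P_k(Y_\alpha^\top,e_1)\langle Y_\alpha,e_1\rangle=\frac{P_k^{11}(1-\xi_1^2)}{H_k}\le G_k\le G .
\]
Thus \eqref{Y} yields
\begin{align*}
\nabla_1\nabla_1F&\ge-L^{ij}\nabla_1\nabla_1h_{ij}-\langle Z,\nabla h_{11}\rangle+(x-2G)\kappa_1^2-C\kappa_1,\\
\nabla F&=-L^{ij}\nabla h_{ij}-hZ+O(1).
\end{align*}
We also have the standard formulas
\begin{align*}
\partial_th_1^1&=-\nabla_1\nabla_1F-F(\kappa_1^2-1),\\
L^{ij}\nabla_1\nabla_1h_{ij}&=L^{ij}\nabla_i\nabla_jh_{11}+\kappa_1L^{ij}(h^2)_{ij}-G\kappa_1^2+O(\kappa_1),\\
\partial_tu&=VF-\langle\nabla V,\nabla F\rangle,\\
\nabla_i\nabla_ju&=\langle\nabla V,\nabla h_{ij}\rangle+Vh_{ij}-u(h^2)_{ij}.
\end{align*}
The multiples of $\kappa_1^2$ cancel, because $-G+(2G-x)-F=0$. With $\mathcal L=\partial_t-L^{ij}\nabla_i\nabla_j-\langle Z,\nabla\,\cdot\,\rangle$, we arrive at
\[
\mathcal Lh_1^1\le\kappa_1L^{ij}(h^2)_{ij}+C\kappa_1,\qquad \mathcal Lu\ge uL^{ij}(h^2)_{ij}-C .
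\]
At the maximum, $\nabla\log h_{11}=\nabla\log u$. Hence $\partial_t\log(h_1^1/u)\le C$ there, and so $|h|\le C$.

\smallskip\noindent\emph{Step 5: continuation.}
Newton's inequalities give $H_j\ge z^{-j}\ge1/C$ for $j\le k$. So $h$ stays in a compact subset of $\Gamma_k$, and the equation is uniformly parabolic. The Evans-Krylov theorem \cite{Kry} and the Schauder estimates bound all derivatives of $\varphi$ up to time $t^*$. This contradicts the maximality of $t^*$.
\end{proof}

We finally record the evolution of the two integrals to be compared. Regard the weight as a function $w(V)=f(V-1)$, and set
\[
\gamma=\dot w-w,\qquad \delta=\gamma+\dot\gamma=\gamma+V^2w'' .
\]
If $w=V\eta(\tanh^2r)=V\eta(1-V^{-2})$, then
\begin{equation}\label{gd}
\gamma=2V^{-1}\eta',\qquad \delta=4V^{-3}\eta'' .
\end{equation}
So \eqref{cond} says that $\gamma\ge0$ and $\delta\ge0$, while \eqref{cond2} says that $\gamma\ge0$.

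Along any normal flow with speed $F$ we have, by \cite{WX} and \cite[Proposition 3.2]{Wu2},
\begin{equation}\label{var}
\frac d{dt}W_l(\Omega_t)=\int_{\Sigma_t}H_lF,\qquad \frac d{dt}\int_{\Sigma_t}wH_k=\int_{\Sigma_t}\E F,
\end{equation}
where
\begin{equation}\label{E}
\begin{aligned}
\E&=pwH_{k+1}+(k+1)(w+\gamma)xH_k-k\gamma H_{k-1}-k\dot\gamma a_k\\
&=pwH_{k+1}+(k+1)(w+\gamma)xH_k-k\gamma H_kG_k-k\delta a_k .
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{thm1}}

The proof rests on the following monotonicity theorem.

\begin{theo}\label{mono}
Let $f$ be as in Theorem \ref{thm1}. Along the flow \eqref{flow2},
\[
\frac d{dt}W_l(\Omega_t)\ge0\quad(1\le l\le k),\qquad \frac d{dt}\int_{\Sigma_t}f(\Phi)H_k\le-\frac13\int_{\Sigma_t}f(\Phi)\PP\le0 .
\]
\end{theo}

\begin{proof}
By \eqref{N1} with $\phi=1$, we have $\int H_l(G_l-x)=0$. Hence $\frac d{dt}W_l=\int H_l(G-G_l)$. This is non-negative by Lemma \ref{lemalg}(c) and \eqref{zeta}.

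For the weighted integral, split $F=F_0+\beta\zeta^2z$ with $F_0=G_k-x$. Put $\psi=(k+1)w+k\gamma$. By \eqref{E},
\[
\E=pwH_{k+1}+\psi xH_k-\gamma H_kF_0-(k-1)\gamma H_kG_k-k\delta a_k .
\]
Let $J_1,\dots,J_5$ be the corresponding five parts of $\int\E F_0$.

By \eqref{N1} with $j=k+1$ and $\phi=w$,
\[
J_1=-\int pw(H_k-G_kH_{k+1})-\int p\gamma a_{k+1}.
\]
Since $\dot\psi-\psi=k\delta-(k-1)\gamma$, formula \eqref{N2} with $j=k$ gives
\[
J_2=-\int\big(k\delta-(k-1)\gamma\big)xa_k-\int\big((k+1)w+k\gamma\big)b_k .
\]
Clearly $J_3=-\int\gamma H_kF_0^2$. Next, $H_kG_kF_0=H_kG_k^2-xH_{k-1}+xa_k$. So \eqref{N1} with $j=k-1$ and $\phi=\gamma$ gives
\[
J_4=-(k-1)\int\gamma\big(H_kG_k^2-H_{k-2}+2a_{k-1}\big)+(k-1)\int\delta a_{k-1}-(k-1)\int\gamma xa_k .
\]
Finally,
\[
J_5=-k\int\delta a_kG_k+k\int\delta xa_k .
\]
In the sum, all terms containing $xa_k$ cancel. Using $pa_{k+1}+kb_k=sH_k$, we obtain
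\begin{align*}
\int\E F_0={}&-\int\big(w\PP+\gamma sH_k+\gamma H_kF_0^2\big)-\int\delta\big(ka_kG_k-(k-1)a_{k-1}\big)\\
&-(k-1)\int\gamma\big(H_kG_k^2-H_{k-2}+2a_{k-1}\big).
\end{align*}
By Lemma \ref{lemalg}(a), it follows that
\begin{equation}\label{F0}
\int\E F_0\le-\int\big(w\PP+\gamma sH_k\big).
\end{equation}

It remains to estimate the contribution of $\beta\zeta^2z$. We have $zH_{k+1}\le H_k$. Since $G_k\ge(1-s)z\ge x^2z$, we also have
\[
z\big((k+1)x-kG_k\big)\le(k+1)xz-k(xz)^2\le\frac{(k+1)^2}{4k}.
\]
Hence \eqref{E} and \eqref{zeta} imply
\[
\zeta^2z\,\E\le p\,wsH_k+\frac{k+1}4\,wsH_{k-1}+\frac{(k+1)^2}{4k}\,\gamma sH_k .
\]
By \eqref{N3} with $\phi=w$ and Lemma \ref{lemalg}(b),
\[
\int wsH_{k-1}\le\Big(1+\frac2{k+1}\Big)\int w\PP .
\]
Therefore
\[
\int\beta\zeta^2z\,\E\le\frac{k(4m+3-3k)}{4m^2}\int w\PP+\frac{(k+1)^2}{4m^2}\int\gamma sH_k .
\]
Since $m\ge2$, the first coefficient is at most $\frac{(4m+3)^2}{48m^2}\le\frac{121}{192}<\frac23$, and the second is at most $\frac9{16}$. Adding \eqref{F0} completes the proof.
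\end{proof}

The estimates in Section 3 are not uniform in time. The following weak form of convergence is enough for our purpose.

\begin{lemm}\label{limit}
There are $t_i\to\infty$ and $r_\infty>0$ such that
\[
\int_{\Sigma_{t_i}}f(\Phi)H_k\to\chi_k(r_\infty),\qquad W_l(\Omega_{t_i})\to f_l(r_\infty)\quad(0\le l\le k).
\]
\end{lemm}

\begin{proof}
All $\Sigma_t$ lie in a fixed annulus, on which $w$ is bounded below by a positive constant. By Theorem \ref{mono} there are $t_i\to\infty$ with $\int_{\Sigma_{t_i}}\PP\to0$. All integrals and limits below are taken along this sequence.

Apply \eqref{N3} with $\phi=V$. For $j=k$, Lemma \ref{lemalg}(b) shows that $\int sH_k\to0$ and $\int sH_{k-1}\to0$. For $j<k$ we have $b_j\le sH_j$ by \eqref{ab}, so $\int VsH_{j-1}\le3\int VsH_j$. Hence
\[
\int sH_j\to0\qquad(0\le j\le k).
\]
Now $0\le a_j\le sH_{j-1}$ and $0\le\zeta\le s/\vartheta$. So \eqref{N1} gives $\int\phi\,(H_{j-1}-\vartheta H_j)\to0$ for every $\phi=\phi(V)$ of class $C^1$ and $1\le j\le k$. By induction,
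\begin{equation}\label{lim}
\int\phi H_j\,d\mu-\int\phi\coth^jr\,d\mu\to0\qquad(0\le j\le k).
\end{equation}

On the radial graph, $d\mu=\lambda^mv\,d\sigma$ and $s=\vartheta^2(1-v^{-2})$. Thus $\int s\,d\mu\to0$ implies $\int_{\mathbb S^m}(v-1)\,d\sigma\to0$. Since $|D\varphi|^2=(v-1)(v+1)$, the Cauchy-Schwarz inequality gives $\int_{\mathbb S^m}|D\varphi|\,d\sigma\to0$. By the Poincar\'e inequality, a subsequence of the radial functions converges in $L^1(\mathbb S^m)$ to a constant $r_\infty>0$.

The radial functions are uniformly bounded. Hence $|\Omega_{t_i}|\to|B_{r_\infty}|$, and \eqref{lim} shows that $\int\phi H_j\to\int_{\partial B_{r_\infty}}\phi H_j$ for $0\le j\le k$. The lemma now follows from \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The functions $f_l$ and $\chi_k(r)=\omega_{n-1}f(\Phi)\cosh^kr\sinh^pr$ are strictly increasing. Run the flow from $\Sigma_0=\Sigma$. For $1\le l\le k$, Theorem \ref{mono} and Lemma \ref{limit} give $W_l(\Omega)\le f_l(r_\infty)$. They also give
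\[
\int_\Sigma f(\Phi)H_k\ge\chi_k(r_\infty)\ge\chi_k\circ f_l^{-1}(W_l(\Omega)).
\]
The case $l=0$ follows from the case $l=1$ and the isoperimetric inequality $f_0^{-1}(W_0)\le f_1^{-1}(W_1)$.

If equality holds for some $l$, then $\int_{\Sigma_t}f(\Phi)H_k$ is constant in $t$. Hence $\PP\equiv0$, and so $s\equiv0$ by Lemma \ref{lemalg}(b). Thus $r$ is constant on $\Sigma$. Conversely, centered balls give equality by the definition of $\chi_k$.
\end{proof}

Corollary \ref{cor1} is the case $f=1+\Phi$, $l=1$.

\begin{proof}[Proof of Corollary \ref{cor2}]
Both sides of \eqref{main} are linear in $f$. For $\varepsilon>0$, the weight $f-f(0)+\varepsilon(1+\Phi)$ is positive, convex and satisfies \eqref{cond2}. Letting $\varepsilon\to0$ in Theorem \ref{thm1} gives \eqref{main} for $f-f(0)$.

It remains to treat $f\equiv1$. By \cite[Theorem 1.1]{WeiZhang}, \eqref{HAF} holds for convex bodies. Since $l\le k-1$, the claim follows from \eqref{rec} if $k\le n-2$. If $k=n-1$, it follows from the Gauss-Bonnet formula $\int_\Sigma H_{n-1}=\omega_{n-1}+(n-1)W_{n-2}$.
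\end{proof}

\section{The weighted volume and the sharpness of the growth condition}

\begin{proof}[Proof of Theorem \ref{thm2}]
As in \cite{Wu2}, we use the flow with speed $F=z-x$. By \cite{SX} and \cite[Theorem 1.6]{HL}, it preserves static convexity and converges smoothly to a sphere centered at the origin. The Heintze-Karcher inequality \cite[Theorem 3.5]{Bre} states that $\int V/H_1\ge\int u$, with equality only for geodesic spheres. Hence
\[
\frac d{dt}\int_{\Omega_t}V\,dv=\int_{\Sigma_t}(Vz-u)\ge\int_{\Sigma_t}\Big(\frac V{H_1}-u\Big)\ge0 .
\]

With $\psi=(k+1)w+k\gamma$, the first line of \eqref{E} reads
\[
\E=pwH_{k+1}+\psi xH_k-\gamma H_kF-(k-1)\gamma H_{k-1}-k\dot\gamma a_k .
\]
Apply \eqref{N1} and \eqref{N2} as in the proof of Theorem \ref{mono}. This gives
\begin{align*}
\int\E F={}&-\int pw(H_k-zH_{k+1})-\int\psi(b_k-xa_k)-\int\dot\gamma\big(ka_kz-(k-1)a_{k-1}\big)\\
&-\int\gamma\Big(pa_{k+1}+xa_k+H_kF^2+(k-1)\big(zH_{k-1}-H_{k-2}+a_{k-1}\big)\Big).
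\end{align*}
Here $\gamma\ge0$ and $\dot\gamma=V^2w''\ge0$. Static convexity gives $b_k\ge xa_k$ and $a_j\ge0$ for all $j$. By Newton's inequalities, Lemma \ref{lemalg}(a) and $z\ge G_k$, every integrand is non-negative. So $\int_{\Sigma_t}wH_k$ is non-increasing, and the inequality follows by letting $t\to\infty$.

If equality holds, both quantities are constant along the flow. Then $\Sigma$ is a geodesic sphere, so $h>g$. Since $x<1$, the identity $b_k=xa_k$ forces $\xi\equiv0$. Thus the sphere is centered at the origin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $k=l=m$, and suppose that $\gamma<0$ at the radius $r_0$. Let $\Sigma_\varepsilon$ be the radial graph $r=r_0+\varepsilon Y$, where $Y$ is a non-constant spherical harmonic. For small $\varepsilon$ it is h-convex and static convex. Put $c=\chi_m'(r_0)/f_m'(r_0)$. By \eqref{var}, $\E/H_m=c$ on $\partial B_{r_0}$.

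Let $\Delta$ be the Laplacian of $\partial B_{r_0}$. Up to multiples of $Y$, the first variation of $z$ is $z^2\Delta Y/m$ and that of $x$ is zero. Moreover $a_m=O(\varepsilon^2)$. So \eqref{E} gives
\[
\frac\E{H_m}-c=\varepsilon\big(-\gamma z^2\Delta Y+C_0Y\big)+o(\varepsilon),
\]
where $\gamma$ and $z$ are evaluated on $\partial B_{r_0}$, and $C_0$ does not depend on $Y$. Since $Y$ has mean zero, $W_m(\Omega_\varepsilon)=f_m(r_0)+O(\varepsilon^2)$. Integrating \eqref{var} in $\varepsilon$, we find
\[
\int_{\Sigma_\varepsilon}wH_m-\chi_m\circ f_m^{-1}(W_m(\Omega_\varepsilon))=\frac{\varepsilon^2}2\int_{\partial B_{r_0}}H_m\big(\gamma z^2|\nabla Y|^2+C_0Y^2\big)+o(\varepsilon^2).
\]
If $Y$ has sufficiently large degree, the right side is negative for small $\varepsilon\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} S. Bi and Y. Hu, \emph{A Reilly approach to weighted curvature integral inequalities in hyperbolic space}, arXiv:2611.02882.

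\bibitem{Bre} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. IH\'ES 117 (2013).

\bibitem{BGL} S. Brendle, P. Guan and J. Li, \emph{An inverse curvature type hypersurface flow in space forms}, preprint.

\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter-Schwarzschild manifold}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations III}, Acta Math. 155 (1985).

\bibitem{dLG} L. L. de Lima and F. Gir\~ao, \emph{An Alexandrov-Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{GWW} Y. Ge, G. Wang and J. Wu, \emph{The GBC mass for asymptotically hyperbolic manifolds}, Math. Z. 281 (2015).

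\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990).

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009).

\bibitem{HL} Y. Hu and H. Li, \emph{Geometric inequalities for static convex domains in hyperbolic space}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{HLW} Y. Hu, H. Li and Y. Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. 382 (2022).

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999).

\bibitem{Kry} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem{KW} K.-K. Kwong and Y. Wei, \emph{Alexandrov-Fenchel type inequalities with convex weight in space forms}, arXiv:2412.08923.

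\bibitem{LWX} H. Li, Y. Wei and C. Xiong, \emph{A geometric inequality on hypersurface in hyperbolic space}, Adv. Math. 253 (2014).

\bibitem{SX} J. Scheuer and C. Xia, \emph{Locally constrained inverse curvature flows}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{SW} W. Sheng and Y. Wang, \emph{On the new weighted geometric inequalities near the sphere in space forms}, arXiv:2508.04067.

\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990).

\bibitem{WX} G. Wang and C. Xia, \emph{Isoperimetric type problems and Alexandrov-Fenchel type inequalities in the hyperbolic space}, Adv. Math. 259 (2014).

\bibitem{WeiZhang} Y. Wei and X. Zhang, \emph{Alexandrov-Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{WZ} Y. Wei and T. Zhou, \emph{New weighted geometric inequalities for hypersurfaces in space forms}, Bull. Lond. Math. Soc. 55 (2023).

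\bibitem{Wu1} J. Wu, \emph{A note on new weighted geometric inequalities for hypersurfaces in $\R^n$}, arXiv:2311.15794.

\bibitem{Wu2} J. Wu, \emph{New weighted Alexandrov-Fenchel type inequalities and Minkowski inequalities in space forms}, arXiv:2506.22877.

\bibitem{Xu} B. Xu, \emph{Alexandrov-Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.

\end{thebibliography}

\end{document}
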